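\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand\bits{\{0,1\}}
\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand{\codebox}[1]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1}}\end{center}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Privately Releasing Marginals\\ without Polynomial Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thaler, Ullman, and Vadhan (ICALP '12) proved that a database $D\in(\bits^d)^n$ has an $\eps$-differentially private summary, computable in time $n\cdot d^{O(\sqrt{k}\log(1/\alpha))}$, that answers every $k$-way marginal to within $\pm\alpha$ once $n\ge d^{O(\sqrt{k}\log(1/\alpha))}/\eps$. Their proof approximates disjunctions by Chebyshev polynomials and bounds the resulting coefficients.

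We give a simpler proof that constructs no approximating polynomial. We publish noisy low-order marginals, and answer a query from any distribution on $\{0,\dots,k\}$ that is consistent with them. The analysis uses the power series of the exponential and the fact that the constant term of a polynomial is its average over the unit circle. With no further work, it gives the smaller exponent $O(\sqrt{k\log(1/\alpha)}+\log(1/\alpha))$.
\end{abstract}

\section{Introduction}

Let $D\in(\bits^d)^n$ be a table holding $d$ binary attributes for each of $n$ people. Its owner wishes to publish useful statistics subject to \emph{differential privacy}~\cite{DMNS06}, which requires that changing one row barely changes the distribution of what is published. The statistics considered here are \emph{$k$-way marginals}. Such a query names a set $S$ of at most $k$ columns and a pattern $b\in\bits^S$, and its answer is the fraction of rows that agree with $b$ on $S$.

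For $k\ll d$ there are $d^{\Theta(k)}$ of these queries, and adding independent noise to each answer is accurate only if $n\ge d^{\Omega(k)}$. General query release mechanisms~\cite{BLR08,HR10} need far fewer rows, but take time at least $2^d$. Hardt, Rothblum, and Servedio~\cite{HRS12} brought both the time and the number of rows down to $d^{O(\sqrt k)}$ for small average error. Thaler, Ullman, and Vadhan~\cite{TUV12} achieved the same bounds for small worst-case error. Later algorithms trade more time for smaller databases~\cite{CTUW13,DNT13}. This paper gives a new proof of the main theorem of~\cite{TUV12}.

\subsection{Our Results and Techniques}

Throughout, $\log$ has base $2$, and $d\ge2$, as is implicit in bounds of the form $d^{O(\cdot)}$. We also take $\alpha<1/2$, since otherwise the constant answer $1/2$ is accurate enough.

\begin{theorem}[Releasing Marginals]\label{thm:main}
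There is a constant $C$ with the following property. Let $1\le k\le d$, $\alpha\in(0,1/2)$, $\beta\in(0,1)$ and $\eps>0$, and put
\[
\tau=\sqrt{k\log(1/\alpha)}+\log(1/\alpha).
\]
Some $\eps$-differentially private sanitizer for databases $D\in(\bits^d)^n$ runs in time $n\cdot d^{C\tau}$ and, if $n\ge d^{C\tau}\log(2/\beta)/\eps$, outputs with probability at least $1-\beta$ a summary that answers all $k$-way marginals of $D$ to within $\pm\alpha$.
\end{theorem}

Since $\tau\le2\sqrt k\log(1/\alpha)$, this contains \cite[Theorem~1.1]{TUV12}. That statement leaves the failure probability implicit. Here any $\beta\ge2^{-d}$ can be absorbed into $C$.

The proof in~\cite{TUV12} (see also the exposition in~\cite{Vad17}) reduces marginals to monotone disjunctions and approximates a disjunction by a transformed Chebyshev polynomial. It then expands this polynomial in $d$ variables for each row, averages over the rows, and adds noise to the coefficients. This requires the approximation properties of Chebyshev polynomials, a bound on their coefficients after the transformation, and a second such bound after the expansion. The first two are quoted there as Fact~4.2.

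We need none of these steps. Given a query $(S,b)$, let $X\in\{0,\dots,k\}$ count the columns of $S$ in which a random row disagrees with $b$, so that the answer is $\Pr[X=0]$. The first $t$ moments of $X$ are sums of $t$-way marginals. We therefore publish noisy $t$-way marginals, find \emph{any} random variable $Y\in\{0,\dots,k\}$ with about the right first $t$ moments, and report $\Pr[Y=0]$.

This works because the generating functions of $X$ and $Y$ then agree to within $2^{-\Omega(t)}$ on an arc of the unit circle of length about $t/k$. About $k/t$ rotations of this arc cover the circle. Multiplying the rotated copies of the difference shows that the constant terms agree to within $2^{-\Omega(t^2/k)}$, which is small once $t$ is a large multiple of $\sqrt k$. The full argument is Lemma~\ref{lem:zero}. A single inequality there handles both the noise in the low moments and our ignorance of the high ones, so no separate stability estimate is needed.

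The same summary also answers \emph{$r$-of-$k$ queries}, which ask for the fraction of rows with at least $r$ ones in a given set of at most $k$ columns.

\begin{theorem}[Releasing $r$-of-$k$ Queries]\label{thm:rofk}
For $1\le r\le k$, Theorem~\ref{thm:main} holds for $r$-of-$k$ queries with $\tau+\sqrt{kr}$ in place of $\tau$.
\end{theorem}

For $\alpha\ge2^{-k}$, this sharpens the exponent $\tilde O(\sqrt{rk\log(1/\alpha)})$ of \cite[Theorem~1.2]{TUV12}. One further paragraph replaces the eight-step polynomial construction in their appendix.

\paragraph{On Earlier Work.}
The ingredients of our proof are known in other settings. That small intersections nearly determine a large one is the approximate inclusion--exclusion of Linial and Nisan~\cite{LN90}, proved there with Chebyshev polynomials. Fitting noisy marginals by a linear program goes back to Barak et al.~\cite{BCD07}. Closest to our method is the population recovery algorithm of De, O'Donnell, and Servedio~\cite{DOS17} (see also~\cite{MS13,PSW17}). It fits a distribution of Hamming weights by a linear program and controls the mass at zero through the generating function. We take the product of rotations from Nazarov and Peres~\cite[Section~3]{NP16}, who use it to prove a weak form of an inequality of Borwein and Erd\'elyi~\cite{BE97}. When the moments agree exactly, Lemma~\ref{lem:zero} becomes a bound on the multiplicity of a polynomial's zero at $1$, of the kind studied in~\cite{BE97,BEK99}.

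Our contribution is the short, complete proof of the release theorem obtained by combining these ideas. We do not claim the improved exponents as new. They reflect known bounds on approximate degree~\cite{BCWZ99,dW08,She18}, and can also be obtained by using later low-weight approximating polynomials~\cite{HV19} in the framework of~\cite{TUV12}.

\section{Preliminaries}

\subsection{Differentially Private Sanitizers}

A \emph{sanitizer} is a randomized algorithm $\cA$ that turns a database into a summary. An \emph{evaluator} $\cE$ answers queries using the summary alone. As in~\cite{TUV12}, time bounds cover the sanitizer and one call to the evaluator. We count drawing a Laplace variable as one step.

\begin{definition}[Differential Privacy~\cite{DMNS06}]
$\cA$ is \emph{$\eps$-differentially private} if $\Pr[\cA(D)\in R]\le e^{\eps}\Pr[\cA(D')\in R]$ for all events $R$ and all $D,D'\in(\bits^d)^n$ that differ in one row.
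\end{definition}

The distribution $\mathrm{Lap}(\sigma)$ has density proportional to $e^{-|u|/\sigma}$, so a sample exceeds $u\ge0$ in absolute value with probability $e^{-u/\sigma}$.

\begin{lemma}[Laplace Mechanism~\cite{DMNS06}]\label{lem:laplace}
Suppose that changing one row moves each of $N$ statistics by at most $1/n$. After independent $\mathrm{Lap}(N/(\eps n))$ noise is added to each, publishing any function of the results is $\eps$-differentially private.
\end{lemma}

\subsection{Moments}

For a $k$-way marginal $q=(S,b)$ and a uniformly random row $x$ of $D$, let
\[
X_q=\#\{c\in S: x_c\ne b_c\}.
\]
The answer to $q$ is $\Pr[X_q=0]$.

\begin{definition}[Close Moments]
For a random variable $X\in\{0,\dots,k\}$, write $\mu_j(X)=\E[(X/k)^j]\in[0,1]$, with $\mu_0(X)=1$. Two such variables $X,Y$ are \emph{$t$-close} if $|\mu_j(X)-\mu_j(Y)|\le2^{-t}$ for $j=1,\dots,t$.
\end{definition}

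\section{From Low-Order Marginals to Data Release Algorithms}

We first show that noisy $t$-way marginals suffice to match the moments of every $X_q$.

\begin{theorem}[Releasing Moments]\label{thm:moments}
For all integers $1\le k\le d$ and $t\ge1$, and all $\eps>0$ and $\beta\in(0,1)$, there are a sanitizer $\cA$ and an evaluator $\cE$ such that
\begin{enumerate}
\item $\cA$ is $\eps$-differentially private;
\item $\cA$ takes time $n\cdot d^{O(t)}$ and $\cE$ takes time $d^{O(t)}$;
\item if $n\ge d^{O(t)}\log(2/\beta)/\eps$, then with probability at least $1-\beta$, for every $k$-way marginal $q$, $\cE$ returns the distribution of a variable $Y_q$ that is $t$-close to $X_q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eta=2^{-t-1}$, and let $N\le(2d+1)^t$ be the number of marginals on at most $t$ columns. Expanding the $j$th power of a sum of indicators gives
\begin{equation}\label{eq:moments}
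\mu_j(X_q)=\frac1{k^j}\sum_{c_1,\dots,c_j\in S}\Pr\left[x_{c_1}\ne b_{c_1},\dots,x_{c_j}\ne b_{c_j}\right].
\end{equation}
There are at most $k^j$ summands, and for $j\le t$ each is a $t$-way marginal of $D$.

\codebox{\textbf{The Sanitizer $\cA$.} Add independent $\mathrm{Lap}(N/(\eps n))$ noise to each $t$-way marginal of $D$. Publish each result, rounded to the nearest multiple of $\eta$ in $[0,1]$.}

\codebox{\textbf{The Evaluator $\cE$.} Given $q$, substitute the published values into~\eqref{eq:moments} to get estimates $\tilde\mu_1,\dots,\tilde\mu_t$. Return any probability vector $(p_0,\dots,p_k)$ with
\[
\Big|\sum_{s=0}^k p_s\,(s/k)^j-\tilde\mu_j\Big|\le\eta\qquad\text{for } j=1,\dots,t,
\]
or an arbitrary probability vector if there is none.}

\paragraph{Privacy.} Changing one row moves a marginal by at most $1/n$, so Lemma~\ref{lem:laplace} applies.

\paragraph{Efficiency.} The sanitizer makes $N=d^{O(t)}$ passes over $D$. The evaluator adds up at most $tk^t$ published values. It then solves a linear program with $k+1$ variables, $O(k+t)$ constraints, and rational coefficients of $O(t\log d)$ bits. Both steps take time $d^{O(t)}$.\footnote{Exhaustive search is fast enough. With slack variables, the program has $2t+1$ independent equations in $k+2t+1$ nonnegative unknowns. One can try all $\binom{k+2t+1}{2t+1}\le(k+1)^{2t+1}$ candidate bases by Gaussian elimination.}

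\paragraph{Accuracy.} Suppose $n\ge2N\ln(N/\beta)/(\eta\eps)$, a bound of the stated form. By a union bound, with probability at least $1-\beta$ no noise term exceeds $\eta/2$ in absolute value. Then every published value is within $\eta$ of the true marginal, and~\eqref{eq:moments} gives $|\tilde\mu_j-\mu_j(X_q)|\le\eta$ for all $q$ and all $j\le t$. Hence the distribution of $X_q$ is a feasible solution, and any other feasible solution has its first $t$ moments within $2\eta=2^{-t}$ of those of $X_q$.
\end{proof}

\section{Applications}

\subsection{Releasing Marginals}

It remains to show that close moments force nearly equal mass at zero.

\begin{lemma}[Mass at Zero]\label{lem:zero}
Let $m,L$ be positive integers with $m^2L\ge k$, and let $t=11mL$. If $X,Y\in\{0,\dots,k\}$ are $t$-close, then
\[
\big|\Pr[X=0]-\Pr[Y=0]\big|\le2^{1-L}.
\]
\end{lemma}

\begin{proof}
The polynomial $f(z)=\frac12\big(\E[z^X]-\E[z^Y]\big)$ satisfies $|f|\le1$ on the unit circle. We must show that $|f(0)|\le2^{-L}$.

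For every $j\ge0$ we have $|\mu_j(X)-\mu_j(Y)|\le2^{j-t}$. For $j\le t$ this follows from the hypothesis, and for $j>t$ it holds because both moments lie in $[0,1]$. So for $|\theta|\le\pi/m$, expanding $e^{i\theta X}$ and $e^{i\theta Y}$ in power series gives
\begin{equation}\label{eq:arc}
|f(e^{i\theta})|\le\sum_{j\ge0}\frac{(k|\theta|)^j}{j!}\,2^{j-t}=2^{-t}e^{2k|\theta|}\le2^{-11mL}e^{2\pi mL}\le2^{-mL},
\end{equation}
where we used $k/m\le mL$ and $e^{2\pi}<2^{10}$.

Now let $F(z)=\prod_{\omega^m=1}f(\omega z)$. If $|z|=1$, the $m$ points $\omega z$ are equally spaced on the unit circle, so one of them lies on the arc where~\eqref{eq:arc} holds. The other factors have modulus at most $1$, and thus $|F(z)|\le2^{-mL}$. The constant term $F(0)=f(0)^m$ is the average of $F$ over the unit circle, so $|f(0)|^m\le2^{-mL}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L=\lceil\log(2/\alpha)\rceil$ and $m=\lceil\sqrt{k/L}\,\rceil$. Then
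\[
t=11mL\le11\big(\sqrt{kL}+L\big)=O(\tau).
\]
Apply Theorem~\ref{thm:moments} with this $t$, and answer $q$ with $\Pr[Y_q=0]$. With probability at least $1-\beta$, Lemma~\ref{lem:zero} bounds the error on every query by $2^{1-L}\le\alpha$.
\end{proof}

\subsection{Releasing $r$-of-$k$ Queries}

The $r$-of-$k$ query on a set $S$ has answer $\Pr[X_q\ge r]$, where $q$ consists of $S$ and the all-zero pattern. We therefore need to bound the first $r$ coefficients of $f$. To do so, we repeat the rotation argument around points other than $0$.

\begin{lemma}[Mass above a Threshold]\label{lem:tail}
Under the hypotheses of Lemma~\ref{lem:zero}, for every integer $r\ge1$,
\[
\big|\Pr[X\ge r]-\Pr[Y\ge r]\big|\le2^{r+1-L/3}.
\]
\end{lemma}

\begin{proof}
Let $f$ be as before, fix a complex number $a$ with $|a|=1/2$, and let $\phi(z)=(z+a)/(1+\bar az)$. This map is analytic for $|z|<2$, sends $0$ to $a$, and is a bijection of the unit circle. On that circle, $|\phi'(z)|=(1-|a|^2)/|1+\bar az|^2\le3$. So $\phi$ maps the closed arc of length $2\pi/(3m)$ centered at $\phi^{-1}(1)$ into the arc where~\eqref{eq:arc} holds. It follows that $\prod_{\omega^{3m}=1}f(\phi(\omega z))$ has modulus at most $2^{-mL}$ on the unit circle. Its average there is its value at $0$, namely $f(a)^{3m}$. Hence $|f(a)|\le2^{-L/3}$ whenever $|a|=1/2$. By Cauchy's estimate, the coefficient of $z^s$ in $f$ has modulus at most $2^{s-L/3}$. This coefficient is $\frac12(\Pr[X=s]-\Pr[Y=s])$, and summing over $s<r$ proves the lemma.
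\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rofk}]
Take $L=3(r+\lceil\log(2/\alpha)\rceil)$ and $m=\lceil\sqrt{k/L}\,\rceil$. Since $r\le\sqrt{kr}$, we have $t=11mL=O(\tau+\sqrt{kr})$. Apply Theorem~\ref{thm:moments} and answer with $\Pr[Y_q\ge r]$. With probability at least $1-\beta$, Lemma~\ref{lem:tail} bounds every error by $\alpha$.
\end{proof}

\section{Generalizations and Limitations}

The evaluator does not depend on how the low-order marginals were made private. Any mechanism that releases all $t$-way marginals to within $2^{-t-1}$ can take the place of the Laplace mechanism, and the result inherits its privacy guarantee.

Each answer comes from a small linear program, whereas in~\cite{TUV12} it is a fixed linear function of the summary. The variables $Y_q$ are fitted separately and need not arise from any one database, so, like~\cite{TUV12}, we do not produce synthetic data. We do not improve the dependence on $k$ for constant $\alpha$, and we have not treated the separate result of~\cite{TUV12} on databases of decision lists.

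\begin{thebibliography}{99}\small

\bibitem{BCD07} B.~Barak, K.~Chaudhuri, C.~Dwork, S.~Kale, F.~McSherry, and K.~Talwar. Privacy, accuracy, and consistency too: a holistic solution to contingency table release. \emph{PODS}, 2007.

\bibitem{BLR08} A.~Blum, K.~Ligett, and A.~Roth. A learning theory approach to non-interactive database privacy. \emph{STOC}, 2008.

\bibitem{BE97} P.~Borwein and T.~Erd\'elyi. Littlewood-type problems on subarcs of the unit circle. \emph{Indiana Univ. Math. J.} 46, 1997.

\bibitem{BEK99} P.~Borwein, T.~Erd\'elyi, and G.~K\'os. Littlewood-type problems on $[0,1]$. \emph{Proc. London Math. Soc.} 79, 1999.

\bibitem{BCWZ99} H.~Buhrman, R.~Cleve, R.~de~Wolf, and C.~Zalka. Bounds for small-error and zero-error quantum algorithms. \emph{FOCS}, 1999.

\bibitem{CTUW13} K.~Chandrasekaran, J.~Thaler, J.~Ullman, and A.~Wan. Faster private release of marginals on small databases. arXiv:1304.3754, 2013.

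\bibitem{DOS17} A.~De, R.~O'Donnell, and R.~Servedio. Sharp bounds for population recovery. arXiv:1703.01474, 2017.

\bibitem{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. \emph{TCC}, 2006.

\bibitem{DNT13} C.~Dwork, A.~Nikolov, and K.~Talwar. Efficient algorithms for privately releasing marginals via convex relaxations. arXiv:1308.1385, 2013.

\bibitem{HR10} M.~Hardt and G.~Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. \emph{FOCS}, 2010.

\bibitem{HRS12} M.~Hardt, G.~Rothblum, and R.~Servedio. Private data release via learning thresholds. \emph{SODA}, 2012.

\bibitem{HV19} X.~Huang and E.~Viola. Approximate degree-weight and indistinguishability. ECCC TR19-085, 2019.

\bibitem{LN90} N.~Linial and N.~Nisan. Approximate inclusion-exclusion. \emph{Combinatorica} 10, 1990.

\bibitem{MS13} A.~Moitra and M.~Saks. A polynomial time algorithm for lossy population recovery. \emph{FOCS}, 2013.

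\bibitem{NP16} F.~Nazarov and Y.~Peres. Trace reconstruction with $\exp(O(n^{1/3}))$ samples. arXiv:1612.03599, 2016.

\bibitem{PSW17} Y.~Polyanskiy, A.~T.~Suresh, and Y.~Wu. Sample complexity of population recovery. \emph{COLT}, 2017.

\bibitem{She18} A.~Sherstov. Algorithmic polynomials. arXiv:1801.04607, 2018.

\bibitem{TUV12} J.~Thaler, J.~Ullman, and S.~Vadhan. Faster algorithms for privately releasing marginals. \emph{ICALP}, 2012. Full version: arXiv:1205.1758.

\bibitem{Vad17} S.~Vadhan. The complexity of differential privacy. In \emph{Tutorials on the Foundations of Cryptography}, Springer, 2017.

\bibitem{dW08} R.~de~Wolf. A note on quantum algorithms and the minimal degree of $\eps$-error polynomials for symmetric functions. arXiv:0802.1816, 2008.

\end{thebibliography}

\end{document}
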